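\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cond}{\mathfrak c}
\DeclareMathOperator{\diag}{diag}

\title{Bases and direct summands in non-Archimedean analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I show that over any complete, non-trivially valued non-Archimedean field, a complemented subspace of a Fr\'echet space with a Schauder basis need not have one. This answers the non-Archimedean form of Pe\l czy\'nski's problem in every characteristic. More precisely, there is a nuclear Fr\'echet space $Q$ which has no basis, although $Q\oplus Q$ is a K\"othe space. It is built from a non-trivial line bundle on the cuspidal cubic, and the obstruction to a basis comes from Ramsey's theorem.
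\end{abstract}
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Fr\'echet spaces of non-Archimedean analysis usually arrive with co-ordinates. Three typical cases are:
\begin{itemize}
\item the analytic functions on an open polydisc;
\item the entire functions on an affine space;
\item the locally analytic distributions on a compact $p$-adic Lie group.
\end{itemize}
Each is a \emph{K\"othe space}: its elements are sequences, and its topology is given by countably many weighted maximum norms. Up to isomorphism, these are exactly the Fr\'echet spaces with a continuous norm and a Schauder basis (cf.\ \cite{DKPS}, \cite{PGS}).

Such spaces are often cut down by an idempotent, as when one passes from a trivial vector bundle to a summand. One would then like to know whether co-ordinates can still be found. In other words, \emph{does every complemented subspace of a non-Archimedean Fr\'echet space with a Schauder basis have a Schauder basis?} As far as I know, this has been decided only for special classes of spaces, and always positively. In this paper I show that the answer is no, over every ground field. The existence of a basis does not even descend from $Q\oplus Q$ to $Q$.

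\subsection*{Gist}

Let $K$ be a field, complete for a non-trivial non-Archimedean absolute value. There is no assumption on its characteristic, residue field, or value group.

\begin{thrm}[\ref{main}]
There exist a nuclear K\"othe space $F$ and a Fr\'echet space $Q$ over $K$ such that
\[ Q\oplus Q\;\cong\;Q\oplus F\;\cong\;F\oplus F, \]
but $Q$ has no Schauder basis, nor any Schauder decomposition into subspaces of bounded dimension.
\end{thrm}

For the same $F$ there are, in fact, continuum many non-isomorphic choices of $Q$ (cor.\ \ref{roots}).

The algebraic model is a projective module that is not free. Over the ring $K[t^2,t^3]$ of the cusp, Schanuel's example of such a module is the image of the idempotent
\begin{equation}\label{idem}
P=\begin{pmatrix}1+t\\ t^2\end{pmatrix}\begin{pmatrix}(1-t)(1+t^2)& t^2\end{pmatrix}
=\begin{pmatrix}1-t^4& t^2+t^3\\ t^2-t^3+t^4-t^5& t^4\end{pmatrix}.
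\end{equation}
A generator would give a unit of $K[t]$ congruent to $1-t$ modulo $t^2$. There is none, because leading terms do not cancel.

I substitute for $t$ the adjacency matrix of a finite directed graph. Suitable weights force a continuous operator to move each vertex along paths of bounded length, and never along a single edge, up to a negligible error. A basis for the image of $P$ then yields a matrix $U$ congruent to $1-t$ modulo paths of length at least two, such that $U$ and $U^{-1}$ both have bounded range.

The difficulty is that $U$ need not be a polynomial in $t$, so it has no well-defined leading term. To recover one, I use the \emph{shift graph}, whose vertices are increasing tuples of integers and whose edges are
\[ (x_1,x_2,\ldots,x_n)\longrightarrow(x_2,\ldots,x_n,x_{n+1}). \]
By Ramsey's theorem there is a long path along which the positions of the non-zero entries of $U$ and $U^{-1}$ are translation invariant. On that path, the argument by leading terms applies again.

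This graph is well suited to Fr\'echet spaces. If $x_k$ is read as the logarithm of the $k$th norm of a unit vector, then moving along an edge costs exactly one step in the scale of norms.

\subsection*{A directed line}

It is instructive to see why a simpler graph will not do. Let $t$ be the adjacency matrix of $1\to2\to3\to\cdots$, and write $t=t_0+t_1$, where $t_0$ and $t_1$ consist of the edges leaving even and odd vertices. Both have square zero, so
\[ U=(1-t_0)(1-t_1),\qquad U^{-1}=(1+t_1)(1+t_0) \]
have range two, and $U$ is congruent to $1-t$. Colouring the vertices has made the module free. The shift graphs admit no such colouring with a bounded number of colours.

For $2\times2$ matrices, on the other hand, there are enough elements of square zero on any acyclic graph, with no colouring required. This is why $Q\oplus Q$ has a basis.

\subsection*{Context}

Over the real and complex numbers, the question for nuclear Fr\'echet spaces goes back to Pe\l czy\'nski \cite{Pel}; see \cite{DK} for a positive result. The non-nuclear counterexamples of Szarek \cite{Sza} and Taskinen \cite{Tas} belong to a setting where bases may be conditional. Over $K$ that freedom is absent, since every convergent series converges unconditionally. Indeed, for Banach spaces over $K$ the answer is positive, because every Banach space of countable type has a basis \cite{vR}.

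The closest earlier work is that of \'Sliwa. He constructed non-Archimedean nuclear Fr\'echet spaces without a basis \cite{Sl1}, and found such spaces as closed subspaces of spaces with a basis \cite{Sl2}. For \emph{complemented} subspaces, \'Sliwa and Ziemkowska \cite{SZ} proved that a basis exists when the ambient space is a power series space of finite type, or one of infinite type satisfying a condition on its exponents. Theorem \ref{main} shows that some hypothesis on the ambient space is necessary. It does not decide the remaining power series spaces of infinite type.

Several ingredients are borrowed. Summing finite-dimensional blocks so as to defeat every modulus of continuity is the method of Mityagin--Zobin and Djakov--Mityagin (\cite{MZ}, \cite{DM}). For Schanuel's module, see \cite{Bass}, \cite{Swan}. Shift graphs and their large chromatic numbers are due to Erd\H os and Hajnal \cite{EH}. Ramsey's theorem is used in a related way to force symmetry on local rules in \cite{NS}, and on Lipschitz maps in \cite{Kal}. The field of \S\ref{field} is a variant of Robinson's asymptotic construction \cite{LR}. The only results used without proof are Ramsey's theorem, Baire's theorem, and the equivalence of norms in finite dimensions.

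\subsection{How to read this paper}

Section \ref{prelim} fixes conventions. All of the algebra is in \S\ref{graphs}, which concerns finite matrices: the obstruction is proposition \ref{obstruction}, and its disappearance after doubling is proposition \ref{stable}. In \S\ref{spaces} I assemble these matrices into the spaces $F$ and $Q$. Section \ref{reduction} passes back from continuous operators to finite matrices and proves the main theorem. Two consequences are drawn in \S\ref{egs}.

\section{Preliminaries and conventions}\label{prelim}

Throughout, $K$ is as above, and $\varpi\in K$ is a fixed element with $0<|\varpi|<1$. I write $\N=\{1,2,\ldots\}$. An \emph{operator} is a continuous $K$-linear map. Idempotents are \emph{orthogonal} if their products in both orders vanish. The norm $\|T\|$ of a finite matrix is the largest absolute value of an entry; it is submultiplicative.

\subsection{K\"othe spaces}

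\begin{defns}
Let $I$ be a countably infinite set, and let $w_1\leq w_2\leq\cdots$ be functions $I\to\R_{>0}$. The \emph{K\"othe space} with these weights is
\[ E=\{\xi\in K^I : |\xi_i|w_k(i)\to0\text{ for every }k\},\qquad \|\xi\|_k=\max_i|\xi_i|w_k(i), \]
where limits are taken along the cofinite filter of $I$. It is a Fr\'echet space, and its unit vectors $e_i$ form a Schauder basis. It is \emph{nuclear} if for each $k$ there is an $l$ with $w_k/w_l\to0$.
\end{defns}

The matrix of an operator $T$ on $E$ is defined by $Te_i=\sum_jT_{ji}e_j$. By continuity, $(T'T)_{ji}=\sum_mT'_{jm}T_{mi}$.

\begin{defn}
A \emph{modulus} is a function $l:\N\to\N$ with $l(k)>k$ for all $k$. A set $\mathcal T$ of operators on $E$ \emph{has modulus} $l$ if there are constants $C_k\geq1$ such that
\begin{equation}\label{modulus}
|T_{ji}|\leq C_k\,\frac{w_{l(k)}(i)}{w_k(j)}\qquad\text{for all }T\in\mathcal T,\ k\in\N,\ i,j\in I.
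\end{equation}
\end{defn}

The inequality \eqref{modulus} follows from an estimate $\|T\xi\|_k\leq C_k\|\xi\|_{l(k)}$ on taking $\xi=e_i$. In particular, every finite set of operators has a modulus.

\subsection{Decompositions}

A \emph{Schauder decomposition} of a Fr\'echet space $Q$ is a sequence of pairwise orthogonal idempotent operators $\pi_\nu$ such that $\xi=\sum_\nu\pi_\nu\xi$ for every $\xi\in Q$. It has \emph{dimension at most $s$} if every $\pi_\nu$ has rank at most $s$. A Schauder basis gives a decomposition of dimension one.

\begin{lemma}\label{baire}
Let $\Pi$ be an idempotent operator on a K\"othe space $E$, and suppose that its image has a Schauder decomposition of dimension at most $s$. Then there are pairwise orthogonal idempotent operators $R_\nu$ on $E$, of rank at most $s$, such that $\Pi=\sum_\nu R_\nu$ pointwise and the set $\{R_\nu\}_{\nu\in\N}$ has a modulus.
\end{lemma}
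\begin{proof}
Put $R_\nu=\pi_\nu\Pi$. Only the last assertion needs proof. Fix $k$. Since $R_\nu\xi\to0$ for each $\xi$, the closed subgroups
\[ \{\xi:\sup\nolimits_\nu\|R_\nu\xi\|_k\leq M\},\qquad M\in\N, \]
cover $E$. By Baire's theorem one of them has an interior point, and hence contains a ball $\|\xi\|_l\leq\epsilon$, where we may take $l>k$. Scaling by powers of $\varpi$ gives $\|R_\nu\xi\|_k\leq C\|\xi\|_l$, with $C$ independent of $\nu$ and $\xi$.
\end{proof}

\section{Shift graphs}\label{graphs}

In this section $\kappa$ denotes an arbitrary field.

\subsection{Paths}

\begin{defns}
Let $N\geq n\geq2$. The vertex set $V=V(n,N)$ of the \emph{shift graph} consists of the strictly increasing $n$-tuples $x=(x_1,\ldots,x_n)$ in $\{1,\ldots,N\}$.

A \emph{path of length} $r\geq0$ is a strictly increasing sequence $z=(z_1,\ldots,z_{n+r})$ in $\{1,\ldots,N\}$. Its vertices are
\[ z^i:=(z_{i+1},\ldots,z_{i+n}),\qquad 0\leq i\leq r, \]
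and it goes from $z^0$ to $z^r$. An \emph{edge} is a path of length one.
\end{defns}

A path from $x$ to $y$ can be concatenated with one from $y$ to $y'$, and the lengths add.

\begin{lemma}\label{unique}
If there is a path of length $r<n$ from $x$ to $y$, then it is the only path, of any length, from $x$ to $y$.
\end{lemma}
\begin{proof}
A path of length $r'$ from $x$ to $y$ has $y_1=x_{r'+1}$ if $r'<n$, and $y_1>x_n$ otherwise. Hence $r'=r$. The terms of the path are then exactly the entries of $x$ and $y$.
\end{proof}

\begin{defns}
Let $\Lambda_r$ be the space of $V\times V$ matrices $T$ over $\kappa$ such that $T_{yx}=0$ unless there is a path of length $r$ from $x$ to $y$. Thus $\Lambda_0$ consists of the diagonal matrices, and $\Lambda_r\Lambda_{r'}\subseteq\Lambda_{r+r'}$. Put
\[ \Lambda=\sum_{r\geq0}\Lambda_r,\qquad \cond=\sum_{r\geq2}\Lambda_r,\qquad
\Lambda_{\leq c}=\sum_{r\leq c}\Lambda_r,\qquad \Gamma_{\leq c}=\sum_{r\leq c,\ r\neq1}\Lambda_r. \]
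The \emph{adjacency matrix} $t\in\Lambda_1$ has $t_{yx}=1$ for every edge from $x$ to $y$.
\end{defns}

The space $\Lambda$ is an algebra, and $\cond$ is a two-sided ideal. By lemma \ref{unique}, $\Lambda=\Lambda_0\oplus\Lambda_1\oplus\cond$. In particular, an element of $\Lambda_{\leq c}$ lies in $\Gamma_{\leq c}$ if and only if it is diagonal modulo $\cond$. Since $\{0,2,3,\ldots\}$ is closed under addition, $\Gamma_{\leq c}\Gamma_{\leq c'}\subseteq\Gamma_{\leq c+c'}$.

A path of positive length strictly increases the first entry of a vertex. The matrices in $\Lambda$ are therefore triangular for a suitable ordering of $V$, and taking the diagonal is an algebra homomorphism $\Lambda\to\Lambda_0$ with nilpotent kernel.

\subsection{Units of bounded range}

I use the finite form of Ramsey's theorem \cite{Ram}: given $m\leq m'$ and $q$, there is an $N$ such that for any colouring of the $m$-element subsets of $\{1,\ldots,N\}$ with $q$ colours, some $m'$-element subset has all of its $m$-element subsets of the same colour.

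\begin{prop}\label{units}
Let $d\geq1$ and $n=2d+1$. There is an $N$ with the following property. Over any field, if $U$ is an invertible matrix on $V(n,N)$ with $U,U^{-1}\in\Lambda_{\leq d}$, then $U_{yx}=0$ for some edge from $x$ to $y$.
\end{prop}
\begin{proof}
Take $N$ from Ramsey's theorem with $m=n+d$, $m'=n+2d$, and $q=4^{d+1}$. Suppose that $U$ is non-zero on every edge. Colour each path $z$ of length $d$ by the pair of sets
\[ \{0\leq r\leq d: U_{z^rz^0}\neq0\},\qquad \{0\leq r\leq d:(U^{-1})_{z^rz^0}\neq0\}. \]
We obtain a path $z$ of length $2d$ all of whose subpaths of length $d$ have the same colour $(A,B)$. Explicitly, for $0\leq i,r\leq d$,
\begin{equation}\label{homog}
U_{z^{i+r}z^i}\neq0\iff r\in A,\qquad (U^{-1})_{z^{i+r}z^i}\neq0\iff r\in B.
\end{equation}
By hypothesis $1\in A$, and $0\in B$ because $U^{-1}$ is triangular and invertible. Put $a=\max A\geq1$ and $b=\max B$. As $z^{a+b}\neq z^0$,
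\[ 0=\sum_{y\in V}(U^{-1})_{z^{a+b}y}\,U_{yz^0}. \]
A non-zero term gives a path from $z^0$ to $z^{a+b}$ through $y$. Since $a+b<n$, lemma \ref{unique} shows that $y=z^i$ for some $0\leq i\leq a+b$. The same lemma gives $i\leq d$ and $a+b-i\leq d$, because $U$ and $U^{-1}$ lie in $\Lambda_{\leq d}$.

Now \eqref{homog} yields $i\leq a$ and $a+b-i\leq b$, so that $i=a$. Conversely, \eqref{homog} shows that the term with $i=a$ is non-zero. The sum therefore has exactly one non-zero term, which is absurd.
\end{proof}

\subsection{The cuspidal idempotent}

Define a column and a row over $\Lambda$ by
\[ v=\begin{pmatrix}1+t\\ t^2\end{pmatrix},\qquad v'=\begin{pmatrix}(1-t)(1+t^2)&t^2\end{pmatrix}. \]
Then $v'v=1$, so $P=vv'$ is idempotent. Formula \eqref{idem} shows that $P\in M_2(\Gamma_{\leq5})$. I regard elements of $M_2(\Lambda)$ as matrices over $\kappa$ indexed by $V\times\{1,2\}$, and ranks are understood in this sense. The entries of $P$ are integers.

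\begin{prop}\label{obstruction}
Let $c,s\geq1$. There are $N\geq n>c$ such that, over any field, the idempotent $P$ on $V(n,N)$ is not a sum of pairwise orthogonal idempotents of rank at most $s$ lying in $M_2(\Gamma_{\leq c})$.
\end{prop}
\begin{proof}
We first reduce to the case $s=1$. Let $R\in M_2(\Gamma_{\leq c})$ be a non-zero idempotent. It is not nilpotent, so its image in $M_2(\Lambda_0)$ is non-zero. Thus $R_{ji}\neq0$ for some indices $i,j$ lying over the same vertex. Let $e\in M_2(\Lambda_0)$ have the entry $R_{ji}^{-1}$ in position $(i,j)$, and zeroes elsewhere. Then $eRe=e$, and it follows that $ReR$ is an idempotent of rank one. Hence
\[ R=ReR+(R-ReR) \]
is an orthogonal decomposition in $M_2(\Gamma_{\leq2c})$. Both terms are orthogonal to every idempotent orthogonal to $R$. By repeating this step, a decomposition of $P$ as in the statement can be refined to one by idempotents of rank one in $M_2(\Gamma_{\leq2^sc})$. Replacing $c$ by $2^sc$, we may assume that $s=1$.

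Put $d=c+5$, and take $n$ and $N$ from proposition \ref{units}. Suppose that $P=\sum_aR_a$, where the $R_a\in M_2(\Gamma_{\leq c})$ are pairwise orthogonal idempotents of rank one. Since $PR_a=R_a=R_aP$, the matrices
\[ \rho_a:=v'R_av\in\Lambda_{\leq d} \]
are pairwise orthogonal idempotents with sum $1$, and $R_a=v\rho_av'$. In particular, each has rank one.

Their diagonals are also orthogonal idempotents with sum $1$. For each vertex $x$ there is therefore a unique $a$ with $(\rho_a)_{xx}=1$, and the other matrices vanish in this position. A triangular matrix of rank one has at most one non-zero diagonal entry, so distinct vertices give distinct indices. Write $\rho_x$ and $R_x$ for the matrices attached to $x$.

Define $U,U'\in\Lambda_{\leq d}$ by
\[ U_{yx}=(\rho_x)_{yx},\qquad U'_{yx}=(\rho_y)_{yx}. \]
Then $(U'U)_{yx}=(\rho_y\rho_x)_{yx}=\delta_{yx}$, so $U'=U^{-1}$. The top left component of $R_x$ is
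\[ (1+t)\rho_x(1-t)(1+t^2)\equiv\rho_x+t\rho_x-\rho_xt\pmod{\cond}, \]
and it belongs to $\Gamma_{\leq c}$. Evaluating it on an edge from $x$ to $y$, we find
\[ 0=(\rho_x)_{yx}+(\rho_x)_{xx}-(\rho_x)_{yy}=U_{yx}+1. \]
Thus $U$ is non-zero on every edge, contrary to proposition \ref{units}.
\end{proof}

\subsection{Doubling}

Proposition \ref{units} has no counterpart for $2\times2$ matrices over $K$.

\begin{prop}\label{stable}
Let $\kappa=K$ and $\epsilon\in\{0,1\}$. For any $N\geq n\geq2$, there is an invertible $W\in M_2(\Lambda)$ such that
\[ W\equiv\diag(1-t,\,1-\epsilon t)\pmod{M_2(\cond)}, \]
with $W^{\pm1}\in M_2(\Lambda_{\leq4})$ and $\|W^{\pm1}\|\leq|\varpi|^{-4N}$.
\end{prop}
\begin{proof}
Let $g\in\Lambda_0$ have diagonal entries $g_{xx}=\varpi^{x_1}$. For $\sigma\in\Lambda_1$ and an edge from $x$ to $y$,
\[ (\sigma g-g\sigma)_{yx}=\sigma_{yx}(\varpi^{x_1}-\varpi^{y_1}),\qquad |\varpi^{x_1}-\varpi^{y_1}|=|\varpi|^{x_1}\geq|\varpi|^N. \]
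We can therefore choose $\sigma\in\Lambda_1$ with $\sigma g-g\sigma=-(1+\epsilon)t$ and $\|\sigma\|\leq|\varpi|^{-N}$. Set
\[ X_1=\begin{pmatrix}1\\ g\end{pmatrix}\sigma\begin{pmatrix}g&-1\end{pmatrix},\qquad
X_2=\begin{pmatrix}1\\ 1\end{pmatrix}(-t-\sigma g)\begin{pmatrix}1&-1\end{pmatrix}. \]
In each case the row annihilates the column, so $X_1^2=X_2^2=0$. The diagonal components of $X_1+X_2$ are $-t$ and $t+\sigma g-g\sigma=-\epsilon t$.

Let $X_3$ and $X_4$ be the strictly upper and strictly lower triangular $2\times2$ matrices that cancel its other two components. All four $X_i$ lie in $M_2(\Lambda_1)$, have square zero, and have norm at most $|\varpi|^{-N}$. Their sum is $\diag(-t,-\epsilon t)$. Now take
\[ W=(1+X_1)\cdots(1+X_4),\qquad W^{-1}=(1-X_4)\cdots(1-X_1).\qedhere \]
\end{proof}

\section{From graphs to K\"othe spaces}\label{spaces}

\subsection{Heights}

The weights will be specified by the following combinatorial data.

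\begin{defn}
A \emph{type} is a triple $(n,N,h)$, where $N\geq n\geq2$ and $h=(h_1\leq h_2\leq\cdots)$ is an eventually stationary sequence of functions $V(n,N)\to\Z_{\geq0}$, such that
\begin{equation}\label{height}
h_k(y)\leq h_{k+r}(x)\qquad\text{for all }k
\end{equation}
whenever there is a path of length $r\neq1$ from $x$ to $y$.
\end{defn}

There are countably many types. Although there are uncountably many moduli, each is dealt with by a single type.

\begin{lemma}\label{adapted}
Let $l$ be a modulus and $s\geq1$. There are an integer $c\geq1$ and a type $(n,N,h)$ such that:
\begin{enumerate}
\item $h_1=h_{l(1)}=0$, and $h_{l(1)+1}\geq1$;
\item if $h_k(y)\leq h_{l(k)}(x)$ for all $k$, then there is a path of some length $r\leq c$, $r\neq1$, from $x$ to $y$;
\item over any field, $P$ is not a sum of pairwise orthogonal idempotents of rank at most $s$ in $M_2(\Gamma_{\leq2c})$.
\end{enumerate}
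\end{lemma}
\begin{proof}
Put $k_0=l(1)$ and $c=l(k_0+1)-(k_0+1)$. Proposition \ref{obstruction} provides $N\geq n>2c$ satisfying 3.

Enumerate the vertices as $u_1,\ldots,u_M$. Let $\chi_m(y)$ be $0$ if there is a path of length different from one from $u_m$ to $y$, and $1$ otherwise. By concatenation, $\chi_m$ does not increase along any path of length different from one. Put $k_1=k_0+n+1$ and $k_{m+1}=l(k_m)+1$, and define
\[ h_k(x)=\begin{cases}
0, & k\leq k_0;\\
x_j, & k=k_0+j,\ 1\leq j\leq n;\\
N+m+\chi_m(x), & k_m\leq k<k_{m+1},\ 1\leq m\leq M;\\
N+M+1, & k\geq k_{M+1}.
\end{cases} \]
This sequence is non-decreasing and satisfies 1.

To check \eqref{height}, take a path of length $r\neq1$ from $x$ to $y$. If $k=k_0+j$ with $1\leq j\leq n$, then either $j+r\leq n$ and $h_k(y)=x_{j+r}=h_{k+r}(x)$, or $j+r>n$ and $h_k(y)\leq N<h_{k+r}(x)$. For all other $k$ we have $h_k(y)\leq h_k(x)\leq h_{k+r}(x)$.

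Finally, let $x=u_m$ and $y$ be as in 2. The inequality for $k=k_m$ reads $\chi_m(y)\leq\chi_m(x)=0$, so there is a path of length $r\neq1$ from $x$ to $y$. The inequality for $k=k_0+1$ reads $y_1\leq x_{c+1}$, which forces $r\leq c$.
\end{proof}

\subsection{The ambient space}

Fix a sequence of types $(n_b,N_b,h^b)$, $b\in\N$, in which every type occurs infinitely often. Write $V_b=V(n_b,N_b)$ and $H_b=1+\max_{k,x}h^b_k(x)$. Choose real numbers $\lambda_b$ recursively so that
\begin{equation}\label{scales}
\lambda_b\geq b^2N_b,\qquad \lambda_b\geq b^2\lambda_aH_a\quad\text{for all }a<b.
\end{equation}

\begin{defn}\label{defF}
Let $F$ be the K\"othe space on $I=\coprod_bV_b$ with weights
\[ w_k(x)=\exp\left(\lambda_b\left(h^b_k(x)+\frac kb\right)\right),\qquad x\in V_b. \]
Put $E=F\oplus F$. This is a K\"othe space on $I\times\{1,2\}$, whose \emph{$b$th block} of indices is $V_b\times\{1,2\}$.
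\end{defn}

On the finite set $V_b$ we have
\begin{equation}\label{nuclear}
w_k/w_{k+1}\leq e^{-\lambda_b/b}\leq e^{-bN_b},
\end{equation}
so $F$ and $E$ are nuclear.

\begin{lemma}\label{continuous}
Fix $r\geq0$ and $D\geq1$. For each $b$, let $T^b\in\Gamma_{\leq r}$ be a matrix on $V_b$ over $K$ with $\|T^b\|\leq D^{N_b}$. Then $\bigoplus_bT^b$ is an operator on $F$.
\end{lemma}
\begin{proof}
If $T^b_{yx}\neq0$, then $w_k(y)\leq w_{k+r}(x)$ by \eqref{height}. Hence, by \eqref{nuclear},
\[ |T^b_{yx}|\,w_k(y)\leq(De^{-b})^{N_b}\,w_{k+r+1}(x). \]
The factor $(De^{-b})^{N_b}$ is bounded by some $C$ independent of $b$. By the ultrametric inequality, the $k$th norm of $T\xi$ on $V_b$ is at most $C$ times the $(k+r+1)$st norm of $\xi$ on $V_b$. This shows both that $T\xi\in F$ and that $T$ is continuous.
\end{proof}

\subsection{The summands}

\begin{defns}\label{defQ}
For $S\subseteq\N$, let $P_S$ be the block diagonal matrix whose $b$th block is $P$ if $b\in S$, and $\diag(1,0)$ otherwise. By lemma \ref{continuous}, it is an idempotent operator on $E$. Its image is a complemented subspace $Q_S\subseteq E$.

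The set $S$ is \emph{rich} if it contains infinitely many indices of every type.
\end{defns}

\begin{prop}\label{square}
For every $S$, we have $Q_S\oplus Q_S\cong F\oplus F\cong Q_S\oplus F$.
\end{prop}
\begin{proof}
For $b\in S$, take $W$ on $V_b$ from proposition \ref{stable} with $\epsilon=1$. Form the $4\times2$ and $2\times4$ matrices
\[ A^b=(v\oplus v)W,\qquad B^b=W^{-1}(v'\oplus v') \]
over $\Lambda$. Then $B^bA^b=1$ and $A^bB^b=P\oplus P$. Modulo $\cond$,
\[ v\equiv\begin{pmatrix}1+t\\0\end{pmatrix},\qquad v'\equiv\begin{pmatrix}1-t&0\end{pmatrix},\qquad W^{\pm1}\equiv\diag(1\mp t,1\mp t), \]
so every component of $A^b$ and $B^b$ is congruent to $0$ or $1$. These components therefore lie in $\Gamma_{\leq7}$, and their norms are at most $|\varpi|^{-4N_b}$.

For $b\notin S$, use the same formulas with $\binom10$, $(1\ \,0)$, and $1$ in place of $v$, $v'$, and $W$. By lemma \ref{continuous}, the blocks assemble to operators $A:F^2\to F^4$ and $B:F^4\to F^2$ with $BA=1$ and $AB=P_S\oplus P_S$. Thus $A$ is an isomorphism of $F\oplus F$ onto $Q_S\oplus Q_S$.

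The second isomorphism is obtained in the same way, from $\epsilon=0$ and the matrices $(v\oplus1)W$ and $W^{-1}(v'\oplus1)$.
\end{proof}

\section{Reduction}\label{reduction}

An arbitrary operator on $E$ need not preserve the blocks, and its entries may be small rather than zero. Both defects disappear on passing to a residue field.

In \S\S\ref{field}--\ref{ops}, fix a modulus $l$ and an integer $s\geq1$. Let $c$ and $(n,N,h)$ be given by lemma \ref{adapted}, and write $V=V(n,N)$. Let $J\subseteq\N$ be any infinite set of indices of this type, and fix a non-principal ultrafilter on $J$. Limits in $b$, and the words `almost all', refer to this ultrafilter.

\subsection{The asymptotic residue field}\label{field}

For a sequence $\alpha=(\alpha_b)_{b\in J}$ in $K$, put
\[ |\alpha|_*=\lim_b|\alpha_b|^{1/\lambda_b}\in[0,\infty]. \]
The sequences with $|\alpha|_*\leq1$ form a ring $\mathcal O$, in which those with $|\alpha|_*<1$ form a proper ideal $\mathfrak m$. If $|\alpha|_*=1$, then almost all $\alpha_b$ are non-zero, and their inverses provide an inverse of $\alpha$ modulo $\mathfrak m$. Hence $\kappa=\mathcal O/\mathfrak m$ is a field.

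A sequence of matrices $T_b$ of fixed size reduces to zero over $\kappa$ if and only if $\lim_b\|T_b\|^{1/\lambda_b}<1$.

\subsection{Reduction of operators}\label{ops}

For an operator $T$ on $E$ and $b\in J$, let $[T]_b$ denote the $b$th diagonal block of its matrix. It is indexed by $V\times\{1,2\}$. Let $\mathcal T$ be a set of operators on $E$ with modulus $l$.

\begin{lemma}\label{support}
For any sequence $(T_b)_{b\in J}$ in $\mathcal T$, the matrices $[T_b]_b$ define a matrix over $\mathcal O$. Its reduction lies in $M_2(\Gamma_{\leq c})$, taken over $\kappa$.
\end{lemma}
\begin{proof}
Let $\alpha$ be the sequence of entries in position $(j,i)$, where $i$ lies over $x\in V$ and $j$ over $y\in V$. By \eqref{modulus},
\[ |\alpha_b|^{1/\lambda_b}\leq C_k^{1/\lambda_b}\exp\left(h_{l(k)}(x)-h_k(y)+\frac{l(k)-k}{b}\right), \]
and hence $|\alpha|_*\leq\exp(h_{l(k)}(x)-h_k(y))$ for every $k$. Taking $k=1$ gives $\alpha\in\mathcal O$. If $\alpha\notin\mathfrak m$, then $h_k(y)\leq h_{l(k)}(x)$ for all $k$, and part 2 of lemma \ref{adapted} applies.
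\end{proof}

\begin{lemma}\label{multiplicative}
For all sufficiently large $b\in J$ and all $T,T'\in\mathcal T$,
\[ \big\|[T'T]_b-[T']_b[T]_b\big\|\leq e^{-\lambda_b/2}. \]
\end{lemma}
\begin{proof}
Let $i,j$ lie in the $b$th block. The $(j,i)$ entry of the difference is $\sum_mT'_{jm}T_{mi}$, where $m$ ranges over the other blocks. By the ultrametric inequality, it is enough to bound each term uniformly.

Let $m$ lie in the $a$th block, and put $q=l(1)+1$. Note that
\[ 1\leq w_k\leq\exp(k\lambda_aH_a) \]
on the $a$th block, and likewise on the $b$th.

Suppose that $a<b$. Apply \eqref{modulus} to $T'$ with $k=q$, and to $T$ with $k=1$:
\[ |T'_{jm}T_{mi}|\leq C_1C_q\,\frac{w_{l(q)}(m)}{w_1(m)}\cdot\frac{w_{l(1)}(i)}{w_q(j)}. \]
The first ratio is at most $\exp(l(q)\lambda_b/b^2)$, by \eqref{scales}. The second is at most $e^{-\lambda_b}$, by part 1 of lemma \ref{adapted}.

Suppose that $a>b$. Exchange the two choices of $k$:
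\[ |T'_{jm}T_{mi}|\leq C_1C_q\,\frac{w_{l(1)}(m)}{w_q(m)}\cdot\frac{w_{l(q)}(i)}{w_1(j)}. \]
The first ratio is at most $e^{-\lambda_a/a}\leq\exp(-b\lambda_bH_b)$, by \eqref{nuclear} and \eqref{scales}. The second is at most $\exp(l(q)\lambda_bH_b)$.

In both cases, the term is at most $e^{-\lambda_b/2}$ once $b$ exceeds a bound depending only on $l(q)$ and $C_1C_q$.
\end{proof}

Thus, for sequences $(T_b)$ and $(T'_b)$ in $\mathcal T$, the matrices $[T'_bT_b]_b$ also define a matrix over $\mathcal O$, whose reduction is the product of the two reductions.

\subsection{Non-existence of a basis}

\begin{thm}\label{main}
Let $F$ be the nuclear K\"othe space of definition \ref{defF}. Let $S\subseteq\N$ be rich, for instance $S=\N$, and let $Q=Q_S$. Then $Q$ is complemented in $F\oplus F$, and
\[ Q\oplus Q\cong Q\oplus F\cong F\oplus F, \]
but $Q$ has no Schauder decomposition of bounded dimension. In particular, it has no Schauder basis.
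\end{thm}
\begin{proof}
The isomorphisms are proposition \ref{square}. Suppose that $Q$ has a Schauder decomposition of dimension at most $s$. Lemma \ref{baire} gives pairwise orthogonal idempotents $R_\nu$ of rank at most $s$, with pointwise sum $P_S$, and with a common modulus $l$. Apply \S\S\ref{field}--\ref{ops} to $l$, $s$, and $\mathcal T=\{R_\nu\}$. Since $S$ is rich, we may take $J\subseteq S$, so that $[P_S]_b=P$ for all $b\in J$.

For a function $f:J\to\N$, let $\overline R_f$ be the reduction of the sequence $[R_{f(b)}]_b$. By lemmas \ref{support} and \ref{multiplicative}, it is an idempotent in $M_2(\Gamma_{\leq c})$. Its rank is at most $s$, since its minors of order $s+1$ vanish. Call $f$ and $f'$ \emph{distinct} if $f(b)\neq f'(b)$ for almost all $b$. In that case $\overline R_f$ and $\overline R_{f'}$ are orthogonal, again by lemma \ref{multiplicative}.

A family of pairwise orthogonal, non-zero idempotent matrices on $V\times\{1,2\}$ has at most $2|V|$ members. We can therefore choose a maximal family $f_1,\ldots,f_m$ of pairwise distinct functions with $\overline R_{f_a}\neq0$. I claim that
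\begin{equation}\label{sum}
P=\overline R_{f_1}+\cdots+\overline R_{f_m}\qquad\text{over }\kappa.
\end{equation}

For almost all $b$, the integers $f_1(b),\ldots,f_m(b)$ are different, and then
\[ P-\sum_{a=1}^m[R_{f_a(b)}]_b=\sum_{\nu\notin\{f_1(b),\ldots,f_m(b)\}}[R_\nu]_b. \]
The right-hand side is a convergent series of finite matrices over $K$. Its terms tend to zero, so there is a term of greatest norm; call its index $f_0(b)$. By the ultrametric inequality, the sum has norm at most $\|[R_{f_0(b)}]_b\|$.

Extend $f_0$ arbitrarily to $J$. It is distinct from each of $f_1,\ldots,f_m$, so $\overline R_{f_0}=0$ by maximality. The left-hand side therefore reduces to zero. As $P$ has integer entries, its reduction is the idempotent $P$ over $\kappa$, and \eqref{sum} follows.

But \eqref{sum} contradicts part 3 of lemma \ref{adapted}.
\end{proof}

The bound on the dimensions cannot be dropped. The projections onto the blocks commute with $P_S$, so they give a Schauder decomposition of $Q_S$ into finite-dimensional subspaces.

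\section{Examples \& applications}\label{egs}

\subsection{Square roots}

The summands $Q_S$ can also be distinguished from one another.

\begin{prop}\label{distinct}
If $S\setminus S'$ is rich, then $Q_S$ and $Q_{S'}$ are not isomorphic.
\end{prop}
\begin{proof}
An isomorphism $\varphi:Q_S\to Q_{S'}$ would give operators $A=\varphi P_S$ and $B=\varphi^{-1}P_{S'}$ on $E$ with $BA=P_S$ and $AB=P_{S'}$. Let $l$ be a modulus for $\{A,B\}$, and apply \S\S\ref{field}--\ref{ops} with $s=1$ and $J\subseteq S\setminus S'$. The reductions $\overline A,\overline B\in M_2(\Gamma_{\leq c})$ satisfy
\[ \overline B\,\overline A=P,\qquad \overline A\,\overline B=\diag(1,0). \]
Let $\varepsilon_x$ be the projection onto the co-ordinate $(x,1)$. The matrices $\overline B\varepsilon_x\overline A$, for $x\in V$, are pairwise orthogonal idempotents of rank at most one in $M_2(\Gamma_{\leq2c})$. Their sum is $\overline B\,\overline A\,\overline B\,\overline A=P$. This contradicts part 3 of lemma \ref{adapted}.
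\end{proof}

\begin{cor}\label{roots}
There are continuum many pairwise non-isomorphic Fr\'echet spaces $Q$, none of which has a Schauder basis, such that $Q\oplus Q\cong Q\oplus F\cong F\oplus F$.
\end{cor}
\begin{proof}
For $\Sigma\subseteq\N$, let $S(\Sigma)$ consist of the $j$th occurrence of every type, for all $j\in\Sigma$. It is rich whenever $\Sigma$ is infinite, and $S(\Sigma)\setminus S(\Sigma')=S(\Sigma\setminus\Sigma')$. There is a family of continuum many infinite subsets of $\N$ with pairwise finite intersections: identify $\N$ with the set of finite binary words, and take the sets of initial segments of infinite words. Now apply theorem \ref{main} and proposition \ref{distinct}.
\end{proof}

\subsection{Restriction of scalars}

In $p$-adic analysis one often moves between a field and a finite extension. The existence of a basis is sensitive to this.

\begin{cor}
Let $L/K$ be a finite extension of degree $m\geq2$. There is a nuclear Fr\'echet space over $L$ which has no Schauder basis over $L$, but has one when regarded as a space over $K$.
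\end{cor}
\begin{proof}
The weights of definition \ref{defF} do not depend on the ground field, and $P_\N$ has integer entries. Let $Q$ and $Q_L$ be the images of $P_\N$ over $K$ and over $L$. By theorem \ref{main}, $Q_L$ has no basis over $L$.

The absolute value of $L$ is equivalent to the maximum norm in any $K$-basis, so $Q_L\cong Q^m$ as a Fr\'echet space over $K$. Since $m\geq2$, repeated use of proposition \ref{square} gives $Q^m\cong F^m$, which is a K\"othe space.
\end{proof}

\end{document}
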